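\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Powers of primitive elements]
{Powers of primitive elements in the free group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

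\subjclass[2020]{Primary 20F05, 20F06, 20F67, 57M07}

\begin{abstract}
Let $P_k$ be the subgroup of the rank two free group $F$ generated by the
$k$-th powers of the primitive elements.
Bou-Rabee and Hooper showed that $F/P_k$ is finitely presented for $k\le 5$,
and conjectured that it is not for $k\ge 6$.
We prove this conjecture, by showing that a presentation with one relator
for each vertex of the regular tessellation $\{3,k\}$ is aspherical
and irredundant.
The same holds when the exponent varies with the primitive element,
following the vertex degrees of an arbitrary flag triangulation of the plane.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be the free group with basis $\{a,b\}$.
An element of $F$ is {\it primitive} if it is a member of some basis.
For a positive integer $k$, let $P_k$ be the subgroup generated by
the $k$-th powers of all primitive elements.
In \cite{BRH}, Bou-Rabee and Hooper proved that $F/P_k$ is finite
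exactly when $k\le 3$.
They also found normal generators of $P_k$, one for each vertex of
the simply connected triangulated surface with $k$ triangles around every vertex.
For $k\le 5$ the surface is a sphere, so $F/P_k$ is finitely presented.
For $k\ge 6$ it is a plane, and they conjectured that none of the generators
can be omitted and that $F/P_k$ is not finitely presented.

In this paper we prove the conjecture for every $k\ge 6$
(Theorem~\ref{thm:constant}).
We deduce it from a result on a larger family of two-generator groups $G(B)$,
one for each flag triangulation $B$ of the plane.
For these groups we determine the torsion,
the conjugacy relation among primitive elements, and the relation module
(Theorem~\ref{thm:main}).
As a second consequence, we characterize the functions with values at least $6$
that occur as the orders of the primitive elements in a two-generator group
(Theorem~\ref{thm:orders}).

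The closest earlier results are the following.
Coulon, Sisto and Wilton \cite{CSW} study the quotient of a surface group
by the $k$-th powers of all simple loops.
Among many other things, they prove that it is not finitely presented
for suitable large $k$.
Dlugie \cite{Dlugie} calls $F/P_k$ a {\it primitive Burnside group},
identifies it with the kernel of a map between quotients of braid groups,
and describes, without proof, an orbifold Lefschetz fibration
behind this identification.
Kapovich \cite{Kapovich} showed that the singular fibers of
an aspherical fibered complex surface prevent the fiber group
from being finitely presented.
His complex hyperbolic examples are closely related to a few special values of $k$.
Our last step is the same kind of count.
What is needed here is asphericity,
for all exponents down to the critical one and for exponents that vary.

Our approach has a parallel in the work of Lee and Sakuma \cite{LS}
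on even Heckoid groups.
They observe that if the $n$-th power of a simple loop is killed,
then a parabolic transformation of the Farey tessellation
preserves the conjugacy classes of all simple loops.
They pass to a fundamental domain for the resulting group,
and use the curvature formula of small cancellation theory
to show that no further loop is killed.
We use the same observation.
However, the usual small cancellation conditions fail for our relators:
$a^k$ is a product of three pieces as soon as
$(a^{\lceil k/3\rceil}b)^k$ is also a relator.
We therefore impose a local condition on the quotient of the Farey tessellation,
and apply the Gauss--Bonnet formula in that quotient.
It shows that a certain $4$-dimensional complex is non-positively curved.
The $3$-dimensional part of the complex is made of the layered tetrahedra of
Floyd and Hatcher \cite{FH}.
Its metric is a polyhedral K\"ahler metric, akin to the cone metrics of
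\cite{Thurston}, and the idea of testing a link through its Hopf fibration
is taken from Panov \cite{Panov}.

Section~\ref{sec:results} contains the precise statements.
The complex is built in Section~\ref{sec:complex},
where its fundamental group is computed.
Its curvature is studied in Section~\ref{sec:curvature},
and the theorems are proved in Section~\ref{sec:proofs}.

\section{Main results}
\label{sec:results}

We identify $F$ with the fundamental group of the once-punctured torus
$T=(\RR^2-\ZZ^2)/\ZZ^2$.
For $s\in\QQQ:=\QQ\cup\{\infty\}$, choose $w_s\in F$ represented by
the simple loop of slope $s$.
By a theorem of Nielsen, the primitive elements are
the conjugates of the elements $w_s^{\pm1}$.
Let $\DD$ be the Farey tessellation, regarded as a simplicial complex
with vertex set $\QQQ$.
We write $\tau_s\in\PSL(2,\ZZ)$ for the parabolic transformation
which fixes $s$ and shifts the triangles around $s$ by one unit.

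A simplicial triangulation $B$ of the plane is {\it flag}
if any three pairwise adjacent vertices span a triangle.
Every vertex then has degree at least $4$.
For example, the barycentric subdivision of any triangulation of the plane is flag.
Identify a triangle $\Delta_0$ of $\DD$ with a triangle of $B$.
This extends uniquely to a simplicial map $\varphi:\DD\to B$
which is the universal covering away from the vertices.
Put
\[
n(s):=\deg\varphi(s) \qquad (s\in\QQQ).
\]
The covering transformation group $\Gamma(B)<\PSL(2,\ZZ)$
is generated by the elements $\tau_s^{n(s)}$,
and $\varphi(s)=\varphi(t)$ if and only if $s$ and $t$ lie
in the same $\Gamma(B)$-orbit.
Let $R(B)$ be the normal closure in $F$ of all the elements $w_s^{n(s)}$, and set
\[
G(B):=F/R(B)=\langle a,b \mid w_s^{n(s)}\ (s\in\QQQ)\rangle .
\]

\begin{question}
\label{question}
\begin{enumerate}[\rm (1)]
\item What is the order of $w_s$ in $G(B)$,
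and when do two slopes give the same conjugacy class up to inversion?
\item Which of the defining relators of $G(B)$ are needed?
\end{enumerate}
\end{question}

Suppose that $\{w_s,w\}$ is a basis of $F$.
The automorphism $w_s\mapsto w_s$, $w\mapsto ww_s^{m}$
acts on slopes as $\tau_s^{\pm m}$,
and it induces the identity on every quotient of $F$ in which $w_s^m=1$.
Hence slopes in the same $\Gamma(B)$-orbit give the same conjugacy class in $G(B)$,
up to inversion.
Our main theorem says that nothing else collapses.

\begin{theorem}
\label{thm:main}
Let $B$ be a flag triangulation of the plane,
and write $G=G(B)$ and $R=R(B)$.
\begin{enumerate}[\rm (1)]
\item Each $w_s$ has order exactly $n(s)$ in $G$,
and every finite subgroup of $G$ is conjugate into some $\langle w_s\rangle$.
\item $w_s$ is conjugate to $w_t^{\pm1}$ in $G$
if and only if $s$ and $t$ lie in the same $\Gamma(B)$-orbit.
\item There is a set $S\subset\QQQ$, meeting each $\Gamma(B)$-orbit exactly once,
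such that $G=\langle a,b\mid w_s^{n(s)}\ (s\in S)\rangle$ and
\[
R/[R,R]\cong\bigoplus_{s\in S}\ZZ[G/\langle w_s\rangle]
\]
as $G$-modules, the class of $w_s^{n(s)}$ corresponding to
the trivial coset in the summand indexed by $s$.
\end{enumerate}
In particular, no relator can be omitted from the presentation in {\rm (3)},
the group $H_2(G;\ZZ)$ is free abelian of infinite rank,
and $G$ is not finitely presented.
\end{theorem}

Assertion (3) is what we mean by asphericity.
It says that the Cayley graph becomes contractible
when one $2$-cell is attached along each relator loop.

For $k\ge 6$, let $B_k$ be the regular tessellation $\{3,k\}$
of the Euclidean or hyperbolic plane.
It is flag and $R(B_k)=P_k$, so we obtain the conjecture of Bou-Rabee and Hooper.
It holds in a form which does not depend on the choice of relators.

\begin{theorem}
\label{thm:constant}
Let $k\ge 6$. Then $F/P_k$ is not finitely presented.
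If $P_k$ is the normal closure of the $k$-th powers of
a set of primitive elements, then the slopes of these elements
meet every $\Gamma(B_k)$-orbit.
\end{theorem}

Together with \cite{BRH}, this shows that
$F/P_k$ is finitely presented if and only if $k\le 5$.
The next theorem shows that, for orders at least $6$,
the invariance observed after Question~\ref{question}
is the only constraint on the orders of primitive elements.

\begin{theorem}
\label{thm:orders}
Let $n:\QQQ\to\{6,7,8,\dots\}$ be a function.
There is a quotient of $F$ in which each $w_s$ has order exactly $n(s)$
if and only if
\begin{equation}
\label{eq:invariance}
n\bigl(\tau_s^{n(s)}(t)\bigr)=n(t)\qquad\text{for all } s,t\in\QQQ.
\end{equation}
\end{theorem}

\begin{remark}
(1) We do not address the irredundancy of the finitely many relators
in the cases $k\le 5$.

(2) In rank $r\ge3$, killing one basis element in the analogous quotient
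gives the free Burnside group of rank $r-1$ and exponent $k$.
This is because the product of that basis element with
any word in the others is primitive.
So in higher rank the question is tied to the Burnside problem.
\end{remark}

\section{A complex associated with a triangulation of the plane}
\label{sec:complex}

Throughout this section and the next, $B$ is a flag triangulation of the plane
and $\Gamma=\Gamma(B)$.

A {\it strip} is a subset $\sigma=\{z\in\RR^2 \mid j\le\det(x,z)\le j+1\}$,
where $x\in\ZZ^2$ is a primitive vector and $j\in\ZZ$.
Its {\it slope} is that of $x$.
The lattice points subdivide its two boundary lines $\ell$ and $\ell'$.
Let $N_\sigma$ be the cone, with a new vertex $o_\sigma$,
over the simplicial join $\ell*\ell'$.
Let $\KK$ be the union of all $N_\sigma$,
an abstract simplicial complex of dimension $4$
whose vertices are the lattice points and the points $o_\sigma$.
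The positive-dimensional simplices of $\KK$ spanned by lattice points are
the primitive segments, the lattice triangles of area $1/2$,
and the tetrahedra spanned by the corners of lattice parallelograms of area $1$.
Such a tetrahedron lies in exactly two of the $N_\sigma$,
one for each pair of parallel sides.
Such a triangle lies in three of the tetrahedra and in three of the $N_\sigma$,
and these alternate around it.

The group $\Gamma$ is the fundamental group of $B$ with its vertices removed.
It is free, so it lifts to $\SL(2,\ZZ)$.
The small loops around the vertices form a basis of its abelianization.
After multiplying the lift by a homomorphism $\Gamma\to\{\pm1\}$,
we may therefore assume that every $\tau_s^{n(s)}$ lifts to a unipotent matrix.
We fix this lift, let $\Lambda=\ZZ^2\rtimes\Gamma$ act affinely on $\RR^2$, and put
\[
Y:=\KK/\Lambda .
\]
The group $\Gamma$ is torsion-free, and none of its elements
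sends a nonzero lattice vector to its negative.
So an element of $\Lambda$ which preserves a simplex fixes it pointwise.

By recording the slopes of the sides of segments, triangles,
parallelograms and strips, we see that $Y$ consists of
\begin{enumerate}[\indent\rm (i)]
\item one vertex $v$, the image of the lattice points;
\item one edge for each vertex of $B$;
\item two triangles for each triangle of $B$;
\item one tetrahedron for each edge $e$ of $B$, whose faces are
the four triangles belonging to the two triangles of $B$ adjacent to $e$;
\item for each vertex $u$ of $B$, the image of $N_\sigma$,
where the slope of $\sigma$ lies over $u$.
\end{enumerate}
We write $o_u$ for the image of $o_\sigma$ in (v).
Put $n=\deg u$.
The stabilizer of $\sigma$ acts on $\ell\times\ell'$
as the group generated by the shifts $(1,1)$ and $(0,n)$.
Let $N(u)$ be the quotient of $N_\sigma$ by the subgroup $n\ZZ\times n\ZZ$.
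It is the cone over the $3$-sphere $C_n*C_n$, where $C_n$ is a cycle with $n$ edges.
The remaining group $\ZZ_n$ rotates both cycles and acts freely on $C_n*C_n$.
Thus the link of $o_u$ in $Y$ is the lens space $(C_n*C_n)/\ZZ_n$.

Let $Y^\circ$ be $Y$ with $v$ and all $o_u$ removed.
A triangle $\Delta$ of $\DD$ determines a triangulation of the torus,
and hence a map $j_\Delta:T\to Y^\circ$
onto the two triangles belonging to $\varphi(\Delta)$.
If $\Delta$ and $\Delta'$ are adjacent, then $j_\Delta$ and $j_{\Delta'}$
are homotopic across the tetrahedron belonging to their common edge.

We shall build $Y$ by adding the triangles of $B$ one at a time.
The following fact is well known.

\begin{lemma}
\label{lem:shelling}
There are triangulated disks $D_0\subset D_1\subset\cdots$ exhausting $B$,
with $D_0=\varphi(\Delta_0)$, such that $D_{j+1}$ is the union of $D_j$
and a triangle which meets $D_j$ in exactly one edge or exactly two edges.
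\end{lemma}

\begin{proof}
Every finite subcomplex lies in a triangulated disk:
enlarge it to a finite set of triangles connected through edges,
and fill in the bounded complementary regions.
So it suffices to show that a disk $D$ properly contained in a disk $D'$
can be enlarged within $D'$ by one such move.
Take a triangle of $D'$ outside $D$ which shares an edge with $D$.
If it is not of the required kind, it meets $D$ in this edge and the opposite vertex,
and so it encloses, together with $D$, a bounded region of $D'$.
A triangle in that region which shares an edge with $D$
is either of the required kind or encloses a smaller region.
We conclude by induction.
\end{proof}

For a triangulated disk $D\subset B$, let $Y_D\subset Y$ consist of $v$,
the edges and triangles belonging to the vertices and triangles of $D$,
the tetrahedra belonging to the interior edges of $D$,
and the images of $N(u)$ for the interior vertices $u$ of $D$.
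Note that $Y_{D_0}-\{v\}$ is identified with $T$ by $j_{\Delta_0}$.

\begin{lemma}
\label{lem:moves}
Put $D=D_j$ and $D'=D_{j+1}$.
\begin{enumerate}[\rm (1)]
\item If the new triangle meets $D$ in one edge, then
$Y_{D'}-\{v\}$ deformation retracts onto $Y_D-\{v\}$.
\item Suppose that it meets $D$ in two edges, with common vertex $u$ of degree $n$.
Then $Y_{D'}$ is obtained from $Y_D$ by attaching $N(u)/\ZZ_n$ along $A/\ZZ_n$,
where $A$ is a subcomplex of $C_n*C_n$ containing all its vertices.
The complement $A'$ of the vertices in $A$ deformation retracts
equivariantly onto a circle.
For some slope $s$ over $u$, the quotient of this circle by $\ZZ_n$
is freely homotopic to $w_s^{\pm1}$ in $Y_D\cap Y^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We add one tetrahedron along two of its faces.
The other two faces and their common edge are new.
A tetrahedron with its vertices removed deformation retracts
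onto two of its faces with their vertices removed.

(2) The new cells are two triangles, two tetrahedra,
and the cells containing $o_u$.
All of them lie in the image of $N(u)$,
and each is the image of a single $\ZZ_n$-orbit of cells.
Let $A$ be the inverse image of $Y_D$ in $N(u)$.

Each triangle of $B$ at $u$ contributes to $C_n*C_n$ an annulus
made of $2n$ triangles and bounded by the two cycles.
Each edge of $B$ at $u$ contributes $n$ tetrahedra
lying between two consecutive annuli.
The complex $A$ consists of $n-1$ consecutive annuli
and the $n-2$ layers of tetrahedra between them.
So it is obtained from one annulus by repeatedly adding tetrahedra as in (1),
and $A'$ deformation retracts equivariantly onto the core of that annulus.

Join $D_0$ to the corresponding triangle of $B$
by a chain of adjacent triangles in $D$.
Lift the chain to $\DD$, starting at $\Delta_0$.
It ends at a triangle $\Delta$ with a vertex $s$ over $u$.
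The quotient of the core is the image under $j_\Delta$ of the loop of slope $s$,
and $j_\Delta$ is homotopic to $j_{\Delta_0}$ in $Y_D\cap Y^\circ$.
\end{proof}

Every vertex $u$ of $B$ occurs exactly once in Lemma~\ref{lem:moves}(2).
Let $S$ be the set of the slopes $s$ obtained there, one for each $u$.

\begin{proposition}
\label{prop:group}
The map $j_{\Delta_0}$ induces isomorphisms
\[
\pi_1(Y^\circ)\cong\langle a,b\mid w_s^{n(s)}\ (s\in S)\rangle\cong G(B).
\]
For every $t\in\QQQ$, the image of the fundamental group of the link of
$o_{\varphi(t)}$ is conjugate to $\langle w_t\rangle$.
\end{proposition}

\begin{proof}
The complement of all vertices in $N(u)$ is simply connected,
and $\ZZ_n$ acts freely on it.
So its quotient has fundamental group $\ZZ_n$,
generated by the quotient of the core of any of the annuli above.
By Lemma~\ref{lem:moves} and van Kampen's theorem,
each move of the second kind adds the single relation $w_s^{n(s)}=1$.
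This gives the first isomorphism.

For any $t$, choose a triangle $\Delta$ of $\DD$ with vertex $t$.
Since $j_\Delta$ is homotopic to $j_{\Delta_0}$,
the element $w_t^{\pm1}$ is represented by the quotient of
one of the cores in $N(\varphi(t))$.
This proves the last assertion.
It also shows that $w_t^{n(t)}=1$, which gives the second isomorphism.
\end{proof}

\section{The curvature condition}
\label{sec:curvature}

We make $\KK$ and $Y$ piecewise Euclidean by declaring that, in each $4$-simplex,
the four edges at the vertex $o_\sigma$ have length $1$ and are mutually orthogonal.
We use the following standard results.

\begin{theorem}[{\cite[II.5.18, II.5.4 and III.$\mathcal{C}$.4.17]{BH}}]
\label{thm:BH}
\begin{enumerate}[\rm (1)]
\item A finite-dimensional flag complex made of all-right spherical simplices
is $\CAT(1)$.
\item A connected piecewise spherical complex with finitely many shapes of cells
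is $\CAT(1)$ if it is locally $\CAT(1)$
and has no closed geodesic of length less than $2\pi$.
\item Let $Z$ be a connected piecewise Euclidean complex
with finitely many shapes of cells,
and let $Z^\circ$ be the complement of its vertices.
Suppose that the link of every vertex is connected
and has a $\CAT(1)$ universal cover.
Then the fundamental group of every vertex link injects into $\pi_1(Z^\circ)$,
and the metric completion of the universal cover of $Z^\circ$ is $\CAT(0)$.
\end{enumerate}
\end{theorem}

Assertion (3) is the developability theorem for non-positively curved
complexes of groups, in the case where each vertex carries
the fundamental group of its link and all other cells carry the trivial group.

The link of $o_u$ is covered by the all-right complex $C_n*C_n$,
which is flag because $n\ge4$.
So it only remains to study the link $L$ of $v$.

Let $e_1,e_2$ be the standard basis of $\CC^2$.
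Consider a $4$-simplex of $N_\sigma$.
Let $A_0,A_1,A_2,A_3$ be the corners of its parallelogram
in counterclockwise order, with $A_0A_1$ and $A_2A_3$ on $\partial\sigma$.
We identify the simplex with a simplex in $\CC^2$ by
\begin{equation}
\label{eq:chart}
(o_\sigma,A_0,A_1,A_2,A_3)\longmapsto(0,\ e_1,\ ie_1,\ e_2,\ ie_2).
\end{equation}
The two possible labellings differ by a unitary map,
so each $4$-simplex receives a complex structure.

\begin{lemma}
\label{lem:hermitian}
The complex structures of two $4$-simplices of $\KK$ with a common facet agree.
The total angle around a triangle of $Y$ is $2\pi$,
except for the triangles spanned by $o_u$ and an edge of one of the two cycles,
where it is $(\deg u)\pi/2$.
\end{lemma}

\begin{proof}
Orient the two boundary lines of $\sigma$ so that $\sigma$ lies on their left.
Send their consecutive lattice points to $i^je_1$ and to $i^je_2$ $(j\in\ZZ)$,
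respectively, and send $o_\sigma$ to $0$.
This develops $N_\sigma$ in $\CC^2$,
and it agrees with \eqref{eq:chart} on each simplex up to a unitary map.

Next consider the other $4$-simplex containing
the tetrahedron $A_0A_1A_2A_3$ in \eqref{eq:chart}.
Its apex develops to the mirror image $o'=\frac{1+i}{2}(e_1+e_2)$ of $0$.
The vectors
\[
f_1=A_1-o'=\tfrac{-1+i}{2}e_1-\tfrac{1+i}{2}e_2,\qquad
f_2=A_3-o'=-\tfrac{1+i}{2}e_1+\tfrac{-1+i}{2}e_2
\]
form a unitary basis, and $A_2-o'=if_1$ and $A_0-o'=if_2$.
This is the rule \eqref{eq:chart} for the strip bounded by $A_1A_2$ and $A_3A_0$.
So the first assertion holds.

A $4$-simplex has dihedral angle $\pi/3$ along its lattice triangles
and $\pi/2$ along the triangles containing $o_\sigma$.
A lattice triangle lies in six $4$-simplices.
A triangle spanned by $o_u$ and an edge joining the two cycles lies in four,
and each remaining triangle lies in $\deg u$.
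\end{proof}

We give $\CP$ the metric of curvature $4$, with area form $\omega$.
Then the Hopf map $h:S^3\to\CP$ is a Riemannian submersion,
and the $1$-form $\eta$ dual to the Hopf vector field $z\mapsto iz$
satisfies $d\eta=2h^*\omega$.
For $\theta\ge2\pi$, let $\CC_\theta$ be the Euclidean cone of angle $\theta$,
and let $S^3_\theta$ be the unit sphere of $\CC\times\CC_\theta$.
It is the spherical join of circles of lengths $2\pi$ and $\theta$,
so it is $\CAT(1)$.
Near its {\it axis} $z_2=0$, the Hopf flow, the form $\eta$
and the map $h=z_2/z_1$ are defined locally just as for $S^3$.

Give $\DD$ and $B$ the metrics in which every triangle is an octant of $\CP$,
and write $\Sigma$ for $B$ with this metric.
By Theorem~\ref{thm:BH}(1), rescaled, $\Sigma$ is $\CAT(4)$.
Its cone angle at $u$ is $(\deg u)\pi/2\ge2\pi$.

\begin{lemma}
\label{lem:hopf}
There is a principal circle bundle $p:L\to\Sigma$ with the following local form.
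Near a point not over a vertex, it is isometric to the Hopf map of $S^3$.
Near a point over a vertex $u$, it is isometric to the Hopf map of $S^3_\theta$
near a point of the axis, where $\theta=(\deg u)\pi/2$.
\end{lemma}

\begin{proof}
Let $\LL$ be the link of the origin in $\KK$, so that $L=\LL/\Gamma$.
For a primitive vector $x$, let $\LL_x$ be the link of the origin in $N_\sigma$,
where $\sigma=\{z\mid 0\le\det(x,z)\le1\}$, and put $o_x=o_\sigma$.
Then $\LL$ is the union of the $\LL_x$.

\medskip
\noindent{\bf Step 1.} {\it Definition of $p$ on $\LL_x$.}
Choose $y\in\ZZ^2$ with $\det(x,y)=1$, and put $y_j=y-jx$.
The tetrahedra of $\LL_x$ are $[\pm x,o_x,y_j,y_{j+1}]$.
Develop $N_\sigma$ by $jx\mapsto i^je_1$ and $y_j\mapsto i^je_2$.
The edges issuing from the origin towards $x$, $-x$, $o_x$ and $y_j$
then have the directions
\[
(-1+i)e_1,\qquad(-1-i)e_1,\qquad-e_1,\qquad-e_1+i^je_2 .
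\]
Hence every point $(z_1,z_2)$ of $\LL_x$ satisfies
$|\arg(-z_1)|\le\pi/4$ and $|z_2|\le|z_1|$,
and $|z_2|=|z_1|$ only at the vertices $y_j$.
Where $z_2\ne0$, its argument has a well-defined real value,
which lies in $[j\pi/2,(j+1)\pi/2]$ on $[\pm x,o_x,y_j,y_{j+1}]$.

The star in $\DD$ of the slope of $x$ is the infinite cyclic cover
of the hemisphere $|\zeta|\le1$ of $\CP$, branched at $\zeta=0$.
Normalize $\zeta$ so that the slope of $y_j$ has $|\zeta|=1$ and $\arg\zeta=j\pi/2$.
Define a map $p_x$ from $\LL_x$ to this star by
\[
|\zeta|=|z_2|/|z_1|,\qquad \arg\zeta=\arg z_2-\arg(-z_1).
\]
It does not depend on $y$, and it sends each lattice vector in $\LL_x$ to its slope.
The maps $p_x$ are permuted equivariantly by $\SL(2,\ZZ)$.
In particular, the coordinates $\zeta$ all induce the same orientation of $\DD$,
which we use from now on.

\medskip
\noindent{\bf Step 2.} {\it The maps $p_x$ agree.}
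A triangle of $\LL$ lying in two of the $\LL_x$ is the corner of a parallelogram.
Let $Q$ be the union of the two triangles of $\DD$ adjacent to
the edge that joins the slopes of the sides of this parallelogram.
We claim that both maps send the corner into $Q$.
In $\LL_x$, the corner has one of the following two forms.
\begin{enumerate}[\indent\rm (a)]
\item It is $[x,y_j,y_{j+1}]$, and the sides are $x$ and $y_{j+1}$.
On it we have $-\pi/4\le\arg(-z_1)\le0$,
so $j\pi/2\le\arg\zeta\le(j+2)\pi/2$.
\item It is $[-x,y_j,y_{j+1}]$, and the sides are $-x$ and $y_j$.
On it we have $0\le\arg(-z_1)\le\pi/4$,
so $(j-1)\pi/2\le\arg\zeta\le(j+1)\pi/2$.
\end{enumerate}
This proves the claim.
Identify $Q$ with a lune in $\CP$.
By Lemma~\ref{lem:hermitian}, in a common chart
each of the two maps is the Hopf map followed by an isometry of $\CP$.
The two isometries agree on the images of the three vertices of the corner,
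which are the vertices of an octant.
So they are equal.

The three strips containing a lattice triangle are pairwise adjacent
along parallelograms, so the maps also agree on the edges of $\LL$.
We obtain an equivariant map $\LL\to\DD$, and hence a $1$-Lipschitz map $p:L\to\Sigma$.
The inverse image of a vertex of $\Sigma$ is a circle of length $\pi$,
made of the two arcs $(x,o_x,-x)$ and $(-x,o_{-x},x)$.
Let $C$ be the union of these circles.
It contains all vertices of $L$.
By Lemma~\ref{lem:hermitian} and Step~1, $p$ has the required local form
off $C$ and at the interior points of these arcs.

\medskip
\noindent{\bf Step 3.} {\it The Hopf flow.}
The Hopf vector field is a Killing field on $L-C$, tangent to the fibers of $p$.
Each of its flow lines stays a positive distance from $C$,
so the flow exists for all time.
The set $C$ does not separate $L$ locally.
At a vertex $x$, this holds because any $\LL_{x'}$ with $x'\neq\pm x$
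which contains $x$ shares a triangle at $x$ with each of $\LL_x$ and $\LL_{-x}$.
Hence $L$ is the metric completion of $L-C$,
and the flow extends to an isometric action of $\RR$ on $L$.
It moves along the arcs of $C$ at unit speed.
So it carries their endpoints to interior points,
and $p$ has the required local form everywhere.

By the local form, if the time $t$ map fixes a point,
then it is the identity near that point,
and hence on the component of $L$ containing it.
The induced map from the orbit space to $\Sigma$ is therefore
a local isometry of complete spaces, and so a covering.
It is one-to-one over the vertices, so it is a homeomorphism.
Thus $L$ is connected, and $\RR/\pi\ZZ$ acts freely on it with quotient $\Sigma$.
\end{proof}

Since $\Sigma$ is a plane, we have $\pi_1(L)\cong\ZZ$,
and the universal cover $\tilde L$ is contractible.

Let $\gamma$ be a local geodesic of unit speed in $L$, and put $c=p\circ\gamma$.
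The number $\eta(\gamma')=\cos\alpha$, with $0\le\alpha\le\pi$, is constant.
Off $C$, this holds because the Hopf field is Killing.
At a point of $C$, the space of directions is the suspension of
a circle of length $\theta$, with the Hopf direction as a pole.
The incoming and outgoing directions of $\gamma$ are at distance $\pi$ in it.
This shows that $\alpha$ does not change.
It also shows that, when $\sin\alpha\ne0$,
the curve $c$ meets the vertices at isolated times
and makes an angle of at least $\pi$ on each side there.
Away from the vertices, $c$ is modelled on the Hopf image of the great circle
$t\mapsto(\cos t+i\cos\alpha\sin t,\ \sin\alpha\sin t)$, namely on
\[
z_2/z_1=t\sin\alpha-it^2\sin\alpha\cos\alpha+O(t^3).
\]
So $c$ has speed $\sin\alpha$, and its geodesic curvature
with respect to the left normal is $-2\cot\alpha$.

The next lemma is where we use the flag condition in its full strength.

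\begin{lemma}
\label{lem:injective}
If $\sin\alpha\ne0$ and $0<t_2-t_1<\pi$, then $c(t_1)\ne c(t_2)$.
\end{lemma}

\begin{proof}
Suppose on the contrary that $c(t_1)=c(t_2)=q$.
For $t\in[t_1,t_2]$, put $\rho(t)=d(q,c(t))$ and $f(t)=\sin\rho(t)$.
Then $\rho<\pi/2$, and $f$ vanishes at $t_1$ and $t_2$ but not identically.

Fix $t_0$ with $\rho(t_0)>0$.
Let $\beta_+$ and $\beta_-$ be the Alexandrov angles at $c(t_0)$
between the geodesic to $q$ and the forward and backward directions of $c$.
These two directions make the Alexandrov angle $\pi$, so $\beta_++\beta_-\ge\pi$.

Choose a great circle $\bar\gamma$ in $S^3$ with $\eta(\bar\gamma')=\cos\alpha$,
and put $\bar c=h\circ\bar\gamma$.
Choose $\bar q\in\CP$ at distance $\rho(t_0)$ from $\bar c(t_0)$,
in the direction at angle $\beta_+$ from $\bar c'(t_0)$,
on the side towards which $\bar c$ bends.
For $t$ slightly greater than $t_0$, the chords from $c(t_0)$ to $c(t)$
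and from $\bar c(t_0)$ to $\bar c(t)$ have the same length,
and they make the same angle $\epsilon$ with the respective tangents.
The first chord makes an angle of at least $|\beta_+-\epsilon|$
with the geodesic to $q$.
The second makes exactly this angle with the geodesic to $\bar q$.
Since $\Sigma$ is $\CAT(4)$, we obtain $\rho(t)\ge d(\bar q,\bar c(t))$.

Take unitary coordinates in which $\bar q=[1:0]$
and $z_2(\bar\gamma(t_0))>0$.
Then $\sin d(\bar q,\bar c(t))=|z_2(\bar\gamma(t))|$.
So $g_+(t)=\operatorname{Re}z_2(\bar\gamma(t))$ is a solution of $g''+g=0$
such that $g_+\le f$ just after $t_0$, and
\[
g_+(t_0)=f(t_0),\qquad g_+'(t_0)=-\sin\alpha\,\cos\rho(t_0)\,\cos\beta_+ .
\]
In the same way, we find a solution $g_-$ such that $g_-\le f$ just before $t_0$, and
\[
g_-(t_0)=f(t_0),\qquad g_-'(t_0)=\sin\alpha\,\cos\rho(t_0)\,\cos\beta_- .
\]
Since $\beta_++\beta_-\ge\pi$, we have $g_+'(t_0)\ge g_-'(t_0)$.

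As $t_2-t_1<\pi$, the equation $g''+g=0$ has a solution $g$
which is positive on $[t_1,t_2]$.
Scale it so that $f\le g$ with equality somewhere,
and let $t_0$ be any point of equality.
Then $g_+'(t_0)\le g'(t_0)\le g_-'(t_0)$.
Hence $g_+=g=g_-$, and so $f=g$ near $t_0$.
The set where $f=g$ is thus nonempty, open and closed in $[t_1,t_2]$.
This contradicts $f(t_1)=0$.
\end{proof}

We can now apply the Gauss--Bonnet formula in $\Sigma$.

\begin{proposition}
\label{prop:link}
The universal cover $\tilde L$ is $\CAT(1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hopf}, $\tilde L$ is locally $\CAT(1)$.
By Theorem~\ref{thm:BH}(2), it suffices to show that $L$ has
no null-homotopic closed local geodesic $\gamma$ of length $l<2\pi$.
Suppose that there is one, and orient it so that $\cos\alpha\ge0$.
Since $d\eta=2p^*\omega$ and $\Sigma$ is a plane, Stokes' theorem gives
\begin{equation}
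\label{eq:stokes}
l\cos\alpha=\int_\gamma\eta=2\,\mathcal{A}(c),
\end{equation}
where $\mathcal{A}(c)$ is the signed area enclosed by $c$.
If $\sin\alpha=0$, then $c$ is constant and \eqref{eq:stokes} reads $l=0$.
So $\sin\alpha\ne0$.

Any two points of $\gamma$ are joined by a subarc of length less than $\pi$.
Hence $c$ is a simple closed curve, by Lemma~\ref{lem:injective}.
By \eqref{eq:stokes}, the disk $E$ bounded by $c$ lies on its left
and has area $\frac12 l\cos\alpha$.
Let $\theta_u$ denote the angle of $E$ at a vertex $u\in E$.
We have $\theta_u\ge2\pi$ in the interior and $\theta_u\ge\pi$ on the boundary.
The Gauss--Bonnet formula gives
\begin{align*}
2\pi&=4\operatorname{area}(E)-2\cot\alpha\cdot l\sin\alpha
+\sum_{u\in E-\partial E}(2\pi-\theta_u)+\sum_{u\in\partial E}(\pi-\theta_u)\\
&\le 2l\cos\alpha-2l\cos\alpha=0,
\end{align*}
a contradiction.
\end{proof}

Let $\hat Y$ be the metric completion of the universal cover of $Y^\circ$.
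Theorem~\ref{thm:BH}(3) and Propositions~\ref{prop:group} and~\ref{prop:link}
give the following.

\begin{corollary}
\label{cor:cat0}
The complex $\hat Y$ is a complete $\CAT(0)$ space,
on which $G(B)$ acts with quotient $Y$.
The action is free away from the vertices.
A vertex over $v$ has infinite cyclic stabilizer and contractible link.
The stabilizer of a vertex over $o_{\varphi(s)}$ has order $n(s)$
and is conjugate to $\langle w_s\rangle$.
\end{corollary}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:constant} and~\ref{thm:orders}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The order of $w_s$ is given by Corollary~\ref{cor:cat0}.
A finite group of isometries of a complete $\CAT(0)$ space has a fixed point,
and the only stabilizers with torsion are the conjugates of
the groups $\langle w_s\rangle$.

(2) The ``if'' part was observed in Section~\ref{sec:results}.
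An element which fixes two points of $\hat Y$ fixes the geodesic between them,
and so it is trivial.
Hence $w_s$ has a unique fixed point, and this point lies over $o_{\varphi(s)}$.
So the conjugacy class of $w_s^{\pm1}$ determines $\varphi(s)$.

(3) Let $S$ be as in Proposition~\ref{prop:group},
which gives the required presentation.
Let $W$ be $\hat Y$ with the vertices over $v$ removed.
Since $\hat Y$ and the links of these vertices are contractible, $W$ is acyclic.
Let $W_j\subset W$ be the inverse image of $Y_{D_j}-\{v\}$.
Then $W_0$ is the covering of $T$ corresponding to $R$,
and the boundary map is an isomorphism
\[
H_2(W,W_0)\cong H_1(W_0)=R/[R,R].
\]

For a move of the first kind in Lemma~\ref{lem:moves},
we have $H_*(W_{j+1},W_j)=0$.
Consider a move of the second kind, with vertex $u$ and slope $s\in S$.
Let $N'$ be $N(u)$ with the vertices of $C_n*C_n$ removed; it is contractible.
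By Corollary~\ref{cor:cat0}, $W_{j+1}$ is obtained from $W_j$
by attaching one copy of $N'$ along $A'$ for each coset in $G/\langle w_s\rangle$.
Since $A'$ is a homotopy circle, $H_*(W_{j+1},W_j)$ vanishes outside degree $2$.
In degree $2$ it is free abelian, with one basis element for each coset.
By Lemma~\ref{lem:moves}(2), the element belonging to $g\langle w_s\rangle$
is represented by a singular disk whose boundary is the loop in $W_0$
corresponding to $gw_s^{n(s)}g^{-1}$.

By induction on $j$ and passage to the limit,
all these disks together form a basis of $H_2(W,W_0)$.
Hence the classes of the elements $gw_s^{n(s)}g^{-1}$,
where $s\in S$ and $g$ runs over representatives of the cosets of
$\langle w_s\rangle$ in $G$, form a basis of $R/[R,R]$.
Since $w_s$ fixes the class of $w_s^{n(s)}$, this proves (3).

Taking coinvariants, we see that $R/[F,R]$ is free abelian
with basis $\{w_s^{n(s)}\mid s\in S\}$.
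Any set of normal generators of $R$ generates $R/[F,R]$.
So none of these relators can be omitted,
and $R$ is not the normal closure of a finite set.
Finally, by Hopf's formula, $H_2(G;\ZZ)$ is the kernel of the map
$R/[F,R]\to F/[F,F]\cong\ZZ^2$, which is free abelian of infinite rank.
\end{proof}

To obtain the other two theorems, we need to produce triangulations from functions.

\begin{lemma}
\label{lem:triangulation}
Suppose that $n:\QQQ\to\{6,7,8,\dots\}$ satisfies \eqref{eq:invariance}.
Then there are a flag triangulation $B$ of the plane
and a map $\varphi:\DD\to B$ as in Section~\ref{sec:results}
such that $n(s)=\deg\varphi(s)$ for all $s$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the elements $\tau_s^{n(s)}$.
It preserves $n$ by \eqref{eq:invariance}.
Regard $B=\DD/\Gamma$ as an orientable $2$-orbifold,
with the usual orders at the elliptic points,
and with order $[\Gamma_s:\langle\tau_s^{n(s)}\rangle]$ at the image of $s$.
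Here $\Gamma_s$ is the stabilizer of $s$.
The orbifold fundamental group is the quotient of $\Gamma$ by its generators,
so it is trivial.
A simply connected $2$-orbifold without boundary is either
the plane with no cone points, or is compact with positive Euler characteristic.
Make every triangle equilateral and Euclidean.
The angle at the image of $s$, measured in an orbifold chart,
is $n(s)\pi/3\ge2\pi$.
So the Gauss--Bonnet formula excludes the compact case.
Hence $B$ is a plane, $\Gamma$ has no elliptic elements,
and the image of $s$ has degree $n(s)$.

A simple closed edge path of length $m$ in $B$ bounds a disk.
Let $m_u$ be the number of corners of triangles of this disk at a vertex $u$.
The curvature formula for the disk gives
\[
6=\sum_{u\ \text{interior}}(6-m_u)+\sum_{u\ \text{boundary}}(3-m_u)\le2m.
\]
Hence $m\ge3$, so $B$ is simplicial.
If $m=3$, then $m_u=1$ at each boundary vertex, so the disk is a single triangle.
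Thus $B$ is flag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The necessity of \eqref{eq:invariance} follows from
the observation after Question~\ref{question}.
Conversely, if \eqref{eq:invariance} holds,
let $B$ be given by Lemma~\ref{lem:triangulation}.
Then $G(B)$ is the required quotient, by Theorem~\ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
For the constant function $k\ge6$,
the flag triangulation given by Lemma~\ref{lem:triangulation} is $B_k$,
and $R=R(B_k)=P_k$.
So $F/P_k$ is not finitely presented, by Theorem~\ref{thm:main}.

By Theorem~\ref{thm:main}(3), the group $M=R/[F,R]R^k$
is a free $\ZZ/k\ZZ$-module with basis $\{w_s^k\mid s\in S\}$.
Let $w$ be a primitive element whose slope lies in the orbit of $s\in S$.
By Theorem~\ref{thm:main}(2), we have $w=gw_s^{\pm1}g^{-1}r$
for some $g\in F$ and $r\in R$.
Since $R$ is central modulo $[F,R]$, it follows that
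\[
w^k\equiv w_s^{\pm k}\,r^k\pmod{[F,R]}.
\]
Thus $w^k$ represents the basis element $w_s^k$ of $M$, up to sign.
A set of such powers which normally generates $P_k$ must generate $M$.
So its slopes meet the orbit of every $s\in S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BRH}
K. Bou-Rabee and W. P. Hooper,
{\it The extrinsic primitive torsion problem},
Algebr. Geom. Topol. {\bf 20} (2020), 3329--3376.

\bibitem{BH}
M. R. Bridson and A. Haefliger,
{\it Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. {\bf 319}, Springer-Verlag, Berlin, 1999.

\bibitem{CSW}
R. Coulon, A. Sisto and H. Wilton,
{\it Power quotients of surface groups and mapping class groups},
arXiv:2507.13701.

\bibitem{Dlugie}
E. Dlugie,
{\it Braid groups and Burnside groups},
arXiv:2607.13316.

\bibitem{FH}
W. Floyd and A. Hatcher,
{\it Incompressible surfaces in punctured-torus bundles},
Topology Appl. {\bf 13} (1982), 263--282.

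\bibitem{Kapovich}
M. Kapovich,
{\it On normal subgroups in the fundamental groups of complex surfaces},
arXiv:math/9808085.

\bibitem{LS}
D. Lee and M. Sakuma,
{\it Epimorphisms from $2$-bridge link groups onto Heckoid groups (II)},
arXiv preprint, 2012.

\bibitem{Panov}
D. Panov,
{\it Complex surfaces with $\CAT(0)$ metrics},
Geom. Funct. Anal. {\bf 21} (2011), 1218--1238.

\bibitem{Thurston}
W. P. Thurston,
{\it Shapes of polyhedra and triangulations of the sphere},
Geom. Topol. Monogr. {\bf 1} (1998), 511--549.

\end{thebibliography}

\end{document}
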